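\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}_c}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spt}{spt}
\let\bar\overline

\title{A short proof of nestedness for minimizers of unequal dimensional transport problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenna and Pass proved that, under a convexity condition and a boundary condition, every minimizer of an unequal dimensional transport cost plus potential and interaction energies satisfies generalized nestedness and has a smooth optimal map. We give a short proof of this theorem, under the same hypotheses, which takes nothing from transport theory except the existence of an optimal plan. The optimal map and the Kantorovich potentials are written down explicitly and verified by a single variation. Nestedness then reduces to the fact that a critical point of a convex function is a minimum. A second direct comparison gives their nestedness theorem for congestion energies.
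\end{abstract}

\tableofcontents

\section{Introduction}

We consider minimizers $\nu\in\PP(\bar Y)$ of the functional
\begin{equation}\label{eq:J}
\mathcal J(\nu)=\Tc(\mu,\nu)+\mathcal F(\nu),
\qquad
\Tc(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma .
\end{equation}
The sets $X\subseteq\R^m$ and $Y\subseteq\R^n$ are bounded and open, the probability measure $\mu\in\PP(\bar X)$ is fixed, and $\Pi(\mu,\nu)$ denotes the set of couplings, or plans, between $\mu$ and $\nu$. In the Cournot--Nash model of Blanchet and Carlier \cite{BC16}, $\mu$ is a distribution of agents and $\nu$ is the distribution of their strategies.

When $m>n$, the Kantorovich potential on $Y$ solves an equation which is in general nonlocal. It becomes local under the \emph{nestedness} condition of Chiappori, McCann and Pass \cite{CMP} for $n=1$, and under its generalization to all $n$ by McCann and Pass \cite{MP}. Nenna and Pass \cite{NP} showed that, for several energies $\mathcal F$, this condition can be guaranteed without knowing the minimizer. Among their results we take as the main one \cite[Theorem 15]{NP}, on potential and interaction energies, since it is their only nestedness theorem for targets of arbitrary dimension. It is restated and used for computations in \cite{NPnote}, and semi-discrete analogues of other results of \cite{NP} are developed in \cite{AOP}. We know of no proof other than the original one.

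That proof starts from a Kantorovich potential $v$ and the Euler--Lagrange condition $v+F\geq0$, with equality $\nu$-a.e., where $F$ is the first variation of $\mathcal F$. This condition is quoted there; it rests on Kantorovich duality and on the first variation of $\nu\mapsto\Tc(\mu,\nu)$ (see \cite{BC16} and \cite[Chapter 7]{San}). Since $v$ is known only abstractly, its properties must then be recovered one at a time. Its contact set with $c$ is located, its differentiability is deduced from semiconcavity, and the identity $Dv=-DF$ is proved separately in $Y$ and on $\partial Y$.

We argue in the opposite order. We start from the best reply $T(x)$, which minimizes $c(x,\cdot)+F$, and build the potentials from it. Duality, the first variation of $\Tc$, semiconcavity and the boundary analysis of $Dv$ are then all unnecessary.

The individual ingredients are known. Best replies are used for the quadratic cost in \cite{BC14}, and the fact that the value function of an equilibrium solves the dual problem is noted in \cite[Section 2.2]{BC16}. Step 1 of our proof, and the inequalities \eqref{eq:squeeze}, occur within the proof in \cite{NP}. The variation in Step 2 is a Frank--Wolfe step \cite{FW}; first order conditions at the level of plans appear in \cite{ABJ,LP,MMP}. Squeezing a value function between two differentiable functions, as in Step 3, is a standard way to prove envelope theorems \cite{CS}. Our contribution is to observe that these elementary steps, taken in this order, prove the whole theorem.

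\paragraph{Main results.}
\begin{itemize}
\item Theorem \ref{thm:main} is \cite[Theorem 15]{NP}: generalized nestedness and smoothness of the optimal map for potential and interaction energies, in all dimensions and for every $\mu$.
\item Theorem \ref{thm:congestion} contains \cite[Theorem 11]{NP}, the corresponding result for congestion energies with $n=1$. The density bounds behind it (Proposition \ref{prop:bounds}) are obtained by moving mass between two small balls, with no use of potentials.
\end{itemize}
We do not revisit the results of \cite{NP} on the best reply iteration, on problems with $\mu$ free, or on hedonic pricing.

\paragraph{Organization of the paper.}
Section \ref{sec:ot} contains the definitions, and Section \ref{sec:var} the two theorems, whose proofs are independent. Appendix \ref{app}, which neither proof uses, discusses the choice of potentials.

\section{Transport between spaces of unequal dimension}\label{sec:ot}

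A function on a compact set is called $C^r$ if it has a $C^r$ extension to a neighbourhood, and differentiability at points of $\partial Y$ is understood relative to $\bar Y$. The cost $c$ is always in $C^2(\bar X\times\bar Y)$, so optimal plans exist by compactness. We call $(u,v)$ a pair of \emph{Kantorovich potentials} if
\[
u(x)=v^c(x):=\min_{y\in\bar Y}[c(x,y)-v(y)],\qquad
v(y)=u^c(y):=\min_{x\in\bar X}[c(x,y)-u(x)],
\]
and $\int u\,d\mu+\int v\,d\nu=\Tc(\mu,\nu)$. Such a pair solves the dual problem, because integrating the dual constraint $u+v\leq c$ against an optimal plan shows that no admissible pair gives a larger value.

\begin{definition}[\cite{MP}, {\cite[Definition 1]{NP}}]\label{def:nested}
The model $(c,\mu,\nu)$ satisfies \emph{generalized nestedness} if it has Kantorovich potentials $(u,v)$ such that, at $\nu$-a.e.\ $y$, the function $v$ is differentiable and
\begin{equation}\label{eq:nested}
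\{x: u(x)+v(y)=c(x,y)\}=\{x: D_yc(x,y)=Dv(y)\}.
\end{equation}
\end{definition}

In \cite{NP} the definition is formulated for potentials which are unique up to an additive constant, and then the choice of the pair is immaterial. We will prove \eqref{eq:nested} with $x$ ranging over $\bar X$, which implies the same identity over $X$.

\subsection{One dimensional targets}

Let $n=1$ and $\mu(X)=1$. Set $X_\geq(y,k)=\{x\in X:\partial_yc(x,y)\geq k\}$, and define $X_>(y,k)$ with a strict inequality. Let $k(y)$ split the mass proportionately:
\begin{equation}\label{eq:split}
\mu\big(X_\geq(y,k(y))\big)=\nu((-\infty,y]).
\end{equation}
Following \cite{CMP}, the model is called \emph{nested} if
\begin{equation}\label{eq:nested1}
X_\geq(y_0,k(y_0))\subseteq X_>(y_1,k(y_1))
\quad\text{whenever } y_0<y_1 \text{ and } \nu([y_0,y_1])>0 .
\end{equation}
As in \cite{NP}, the \emph{minimal mass difference} is
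\[
D^{min}_\mu(y_0,y_1,k_0)=\mu\big(X_\geq(y_1,k_{max})\setminus X_\geq(y_0,k_0)\big),
\]
where $k_{max}=\inf\{\partial_yc(x,y_1):x\in X_\geq(y_0,k_0)\}$ is the largest $k$ for which $X_\geq(y_1,k)$ contains $X_\geq(y_0,k_0)$.

\section{Two variational problems}\label{sec:var}

\subsection{Minimizing with potential and interaction terms}

In this subsection $Y$ is convex and
\[
\mathcal F(\nu)=\int V\,d\nu+\frac12\iint W(y,z)\,d\nu(y)\,d\nu(z),
\]
where $V$ and $W$ are $C^2$ and $W$ is symmetric. The hypotheses of \cite{NP} are that, for some $\lambda>0$ and all $x\in X$, $z\in Y$,
\begin{align}
D^2_{yy}c(x,y)+D^2V(y)+D^2_{yy}W(y,z)&\geq\lambda I &&\text{for } y\in Y,\label{eq:convex}\\
[D_yc(x,y)+DV(y)+D_yW(y,z)]\cdot\mathbf n&\geq0 &&\text{for } y\in\partial Y.\label{eq:outward}
\end{align}
Here $\mathbf n$ is any outward unit normal at $y$, that is, a unit vector with $\mathbf n\cdot(y'-y)\leq0$ for all $y'\in\bar Y$.\footnote{If $Y$ has corners, it is equivalent to assume \eqref{eq:outward} only where the normal is unique. Indeed, every normal is a nonnegative combination of limits of such normals (apply \cite[Theorem 25.6]{Roc} to the gauge of $\bar Y$ about an interior point).} By continuity, both conditions persist when $X$ and $Y$ are replaced by their closures.

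\begin{theorem}\label{thm:main}
Assume \eqref{eq:convex} and \eqref{eq:outward}, let $\mu\in\PP(\bar X)$, and let $\nu$ minimize \eqref{eq:J}. Then $(c,\mu,\nu)$ satisfies generalized nestedness. The optimal plan between $\mu$ and $\nu$ is unique and is induced by a map $T$, which is $C^{r-1}$ if $c$, $V$ and $W$ are $C^r$, $r\geq2$.
\end{theorem}

\begin{proof}
Set
\[
F(y)=V(y)+\int W(y,z)\,d\nu(z),\qquad \Phi(x,y)=c(x,y)+F(y).
\]
Integrating the hypotheses against $d\nu(z)$ gives $D^2_{yy}\Phi\geq\lambda I$, and $D_y\Phi\cdot\mathbf n\geq0$ on $\partial Y$. For $x\in\bar X$, let $T(x)$ be the unique minimizer of $\Phi(x,\cdot)$ on $\bar Y$, and define
\[
u(x)=\Phi(x,T(x)),\qquad v=u^c .
\]

\emph{Step 1: the map.} For $(x,y)\in\bar X\times\bar Y$ we have
\begin{equation}\label{eq:critical}
\Phi(x,y)=u(x)\iff y=T(x)\iff D_y\Phi(x,y)=0 .
\end{equation}
Indeed, a critical point is a minimum by convexity. Conversely, at the minimum $y$ the gradient $p=D_y\Phi(x,y)$ satisfies $p\cdot(y'-y)\geq0$ for all $y'\in\bar Y$. If $p\neq0$, then $y\in\partial Y$ and $\mathbf n=-p/|p|$ is an outward normal with $p\cdot\mathbf n<0$, which is excluded.

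By \eqref{eq:critical} the graph of $T$ is compact, so $T$ is continuous. As $D^2_{yy}\Phi$ is invertible, the implicit function theorem applied to $D_y\Phi=0$ shows that $T$ is $C^{r-1}$.

\emph{Step 2: the plan.} Let $\gamma\in\Pi(\mu,\nu)$ be any optimal plan, and put $\gamma'=(\id,T)_\sharp\mu$. For $0<t<1$, the plan $(1-t)\gamma+t\gamma'$ couples $\mu$ with $\nu_t=(1-t)\nu+tT_\sharp\mu$. Using this plan to bound $\Tc(\mu,\nu_t)$, and expanding the quadratic functional $\mathcal F$, we get
\[
0\leq\mathcal J(\nu_t)-\mathcal J(\nu)\leq t\int\Phi\,d(\gamma'-\gamma)+O(t^2).
\]
Since $\int\Phi\,d\gamma'=\int u\,d\mu=\int u\,d\gamma$, it follows that $\int(\Phi-u)\,d\gamma\leq0$. The integrand is nonnegative and vanishes only on the graph of $T$. Hence $\gamma=\gamma'$, and in particular $\nu(T(\bar X))=1$.

\emph{Step 3: the potentials.} By definition $v(y)+F(y)=\min_{x\in\bar X}[\Phi(x,y)-u(x)]$, so
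\begin{equation}\label{eq:squeeze}
0\leq v(y)+F(y)\leq\Phi(x,y)-u(x)\qquad\text{on }\bar X\times\bar Y .
\end{equation}
By \eqref{eq:critical}, for fixed $x$ the right hand side vanishes at $y=T(x)$ together with its gradient. The same is therefore true of $v+F$:
\begin{equation}\label{eq:touch}
\text{at every point of } T(\bar X),\quad v \text{ is differentiable},\quad v=-F,\quad Dv=-DF .
\end{equation}
The second inequality in \eqref{eq:squeeze} says that $u(x)+v(y)\leq c(x,y)$, and it is an equality at $y=T(x)$. Thus $u=v^c$ and, by Step 2, $\int u\,d\mu+\int v\,d\nu=\int c\,d\gamma$. So $(u,v)$ are Kantorovich potentials.

Finally, let $y\in T(\bar X)$. By \eqref{eq:touch}, the two sets in \eqref{eq:nested} are $\{x:\Phi(x,y)=u(x)\}$ and $\{x:D_y\Phi(x,y)=0\}$. They are equal by \eqref{eq:critical}.
\end{proof}

For one dimensional targets, the stronger form of nestedness can be read off as well.

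\begin{corollary}
If in addition $n=1$ and $\mu(X)=1$, then \eqref{eq:split} and \eqref{eq:nested1} hold with $k=-F'$.
\end{corollary}

\begin{proof}
The function $\partial_y\Phi(x,\cdot)$ is strictly increasing and vanishes at $T(x)$. Hence $X_\geq(y,-F'(y))=\{x\in X:T(x)\leq y\}$ and $X_>(y,-F'(y))=\{x\in X:T(x)<y\}$. Both claims follow, since $\nu=T_\sharp\mu$.
\end{proof}

\begin{remark}
The twist and non-degeneracy conditions, which are standing assumptions in \cite{NP}, were not used. Under non-degeneracy, meaning that $D^2_{xy}c$ has rank $n$, one also has $T(X)\subseteq Y$, so the regularity of $T$ in $X$ involves no extension of the data. Indeed, suppose that $x\in X$ and $y=T(x)\in\partial Y$. The nonnegative function $D_y\Phi(\cdot,y)\cdot\mathbf n$ then vanishes at the interior point $x$, which forces $D^2_{xy}c(x,y)\mathbf n=0$, a contradiction.
\end{remark}

\subsection{Minimizing with a congestion term}

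Now let $\mathcal F(\nu)=\int_Yf(\bar\nu)\,dy$ if $\nu$ has a density $\bar\nu$ on $Y$, and $\mathcal F(\nu)=+\infty$ otherwise. The function $f:[0,\infty)\to\R$ is strictly convex, superlinear and $C^1$ on $(0,\infty)$, with $f'(0^+)=-\infty$. Thus $f'$ is an increasing bijection from $(0,\infty)$ to $\R$. Assume that $0\in\bar Y$, let $M$ be a common Lipschitz constant of the functions $c(x,\cdot)$, and define $K_+$ and $K_-$ by
\[
\int_Y(f')^{-1}(K_\pm\mp M|y|)\,dy=1 .
\]
The bounds below are \cite[Proposition 8]{NP}. They are derived there from the positivity of $\bar\nu$ and the Euler--Lagrange equation, both quoted from \cite{BC16}. One comparison replaces these two results.

\begin{proposition}\label{prop:bounds}
Every minimizer $\nu$ of \eqref{eq:J} has a density which satisfies, for a.e.\ $y\in Y$,
\[
(f')^{-1}(K_--M|y|)\leq\bar\nu(y)\leq(f')^{-1}(K_++M|y|).
\]
\end{proposition}

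\begin{proof}
Comparison with the uniform measure shows that $\mathcal F(\nu)$ is finite, so $\bar\nu$ exists. Let $y,z\in Y$ be Lebesgue points of $\bar\nu$, suppose that $\bar\nu(z)<b<a<\bar\nu(y)$, and let $\delta>0$ be small. The functions $(\bar\nu-a)_+\mathbf 1_{B_\delta(y)}$ and $(b-\bar\nu)_+\mathbf 1_{B_\delta(z)}$ have positive integrals. Scale them down to functions $\alpha$ and $\beta$ with the same integral $\varepsilon>0$, and let $\nu'$ have density $\bar\nu-\alpha+\beta$. The density stays at least $a$ where it is lowered and at most $b$ where it is raised, so by convexity
\[
\mathcal F(\nu')\leq\mathcal F(\nu)-\varepsilon\,[f'(a)-f'(b)].
\]
Let $\gamma\in\Pi(\mu,\nu)$ be optimal, let $\sigma=(\alpha/\bar\nu)\gamma\leq\gamma$ be the part of it with second marginal $\alpha$, and let $\sigma_1$ be the first marginal of $\sigma$. The plan $\gamma-\sigma+\varepsilon^{-1}\sigma_1\otimes\beta\in\Pi(\mu,\nu')$ redirects mass $\varepsilon$ from $B_\delta(y)$ to $B_\delta(z)$, so
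\[
\Tc(\mu,\nu')\leq\Tc(\mu,\nu)+\varepsilon M(|y-z|+2\delta).
\]
Adding the two inequalities, using minimality and letting $\delta\to0$, we obtain
\[
f'(a)-f'(b)\leq M|y-z| .
\]

Now let $a\uparrow\bar\nu(y)$ and $b\downarrow\bar\nu(z)$. Since $f'(0^+)=-\infty$ and $\bar\nu$ is positive at some Lebesgue point, it is positive at all of them, and $f'(\bar\nu)$ is $M$-Lipschitz on this dense set. Let $w$ be its continuous extension to $\bar Y$. Then
\[
1=\int_Y(f')^{-1}(w)\,dy\leq\int_Y(f')^{-1}(w(0)+M|y|)\,dy ,
\]
so $w(0)\geq K_-$ and $w(y)\geq K_--M|y|$. In the same way $w(0)\leq K_+$ and $w(y)\leq K_++M|y|$.
\end{proof}

The passage from these bounds to nestedness is the short mass count of \cite[Theorem 3]{NP}, which we include for completeness.

\begin{theorem}\label{thm:congestion}
Let $Y=(0,\bar y)$, let $\nu$ minimize \eqref{eq:J}, and let $k$ satisfy \eqref{eq:split}. The model $(c,\mu,\nu)$ is nested if, for all $y_0<y_1$ in $Y$,
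\begin{equation}\label{eq:hyp}
D^{min}_\mu(y_0,y_1,k(y_0))<\int_{y_0}^{y_1}(f')^{-1}(K_--My)\,dy .
\end{equation}
\end{theorem}

\begin{proof}
Put $A_i=X_\geq(y_i,k(y_i))$. If $k(y_1)\geq k_{max}$, then $A_1\subseteq X_\geq(y_1,k_{max})$, and so
\[
\nu([y_0,y_1])=\mu(A_1)-\mu(A_0)\leq\mu(A_1\setminus A_0)\leq D^{min}_\mu(y_0,y_1,k(y_0)).
\]
This contradicts \eqref{eq:hyp} and Proposition \ref{prop:bounds}. Hence $k(y_1)<k_{max}=\inf_{A_0}\partial_yc(\cdot,y_1)$, which gives \eqref{eq:nested1}.
\end{proof}

\begin{remark}
In \cite[Theorem 11]{NP} the quotient $D^{min}_\mu(y_0,y_1,k(y_0))/(y_1-y_0)$ is assumed to lie strictly below $(f')^{-1}(K_--My)$ throughout $[y_0,y_1]$. That assumption implies \eqref{eq:hyp} by integration.
\end{remark}

\appendix
\section{The choice of potentials in Theorem \ref{thm:main}}\label{app}

Definition \ref{def:nested} is introduced in \cite{NP} under conditions which make the potentials unique, for example a positive density on a connected set $X$. In the setting of Theorem \ref{thm:main} this uniqueness can be checked directly. Suppose that $X$ is connected and $\spt\mu=\bar X$, and let $(\tilde u,\tilde v)$ be any Kantorovich potentials. The continuous function $c-\tilde u-\tilde v\geq0$ has zero integral against $(\id,T)_\sharp\mu$, so it vanishes on the graph of $T$. Therefore
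\[
c(x',T(x'))-c(x,T(x'))\leq\tilde u(x')-\tilde u(x)\leq c(x',T(x))-c(x,T(x)).
\]
Since $T$ is continuous, $D\tilde u(x)=D_xc(x,T(x))$ at every $x\in X$. The same holds for $u$, so $(\tilde u,\tilde v)=(u+C,v-C)$ for a constant $C$. Thus the conclusion of Theorem \ref{thm:main} holds for every pair of potentials.

For arbitrary $\mu$, a choice of potentials is unavoidable. Take $X=(-1,1)^2$, $Y=(-2,2)$, $c(x,y)=-x_1y$, $V(y)=y^2/2$, $W=0$ and $\mu=\delta_0$. The hypotheses hold and the minimizer is $\nu=\delta_0$. The functions $\tilde u=0$ and $\tilde v(y)=-|y|$ are Kantorovich potentials, but $\tilde v$ is not differentiable at the only point charged by $\nu$.

\end{document}
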